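# Preferential attachment with choice: the sharp threshold, exact tails, and a random number of hubs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each new vertex of a growing tree samples $r$ vertices preferentially and joins the one with the $s$th highest degree. Haslegrave and Jordan showed that condensation occurs exactly when $r\ge r(s)$, where $\sqrt s\ll r(s)-2s\ll s$. We determine $r(s)$ up to an $o(1)$ error inside a ceiling; in particular $r(s)-2s\sim\sqrt{2s\log s}$. We find the exact tail of the degree distribution in every regime. Below the threshold, for $s\ge2$, the maximum degree is almost surely eventually confined to two values. From the threshold on, the condensate is shared equally by finitely many persistent hubs. Their number can be random, and we determine exactly which values it takes.

## 1. Introduction

### The model

Fix integers $r\ge2$ and $1\le s\le r$. At time $1$ the tree is a single edge. At each step we sample $r$ vertices independently, with probability proportional to degree. A new vertex is joined to the sample with the $s$th highest degree, ties being broken uniformly.

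Let $D_1(n)\ge D_2(n)\ge\cdots$ be the degrees at time $n$, padded with zeros. Their sum is $2n$. Let $M_n(k)$ be the sum of the degrees that exceed $k$, and let $Q_n(k)=M_n(k)/2n$. Put
$$G(x)=\mathbb P(\operatorname{Bin}(r,x)\ge s),\qquad H(x)=G(x)-2x,$$
and let $b$ be the largest zero of $H$ in $[0,1]$. Define $q_0=1$, and define $q_k\in(0,1)$ by
$$2q_k+kG(q_k)=(k+1)G(q_{k-1}).\tag{1}$$
In the notation of [HJ], $q_k=1-p_k$ and $b=1-p_*$. *Condensation* means $b>0$.

### Previous results

Haslegrave and Jordan [HJ] proved the following. We use (H1), (H3) and the first half of (H2).

* **(H1)** For each $k$, $Q_n(k)\to q_k$ almost surely. The sequence $q_k$ decreases strictly to $b$.
* **(H2)** There is a function $r(s)$ such that $b>0$ if and only if $r\ge r(s)$. It satisfies $r(s)=2s+o(s)$ and $r(s)=2s+\omega(\sqrt s)$.
* **(H3)** If $s\ge2$ and $b=0$, then $-\log q_k=\Omega(s^k)$.
* **(H4)** The only other case with $b=0$ is $(r,s)=(2,1)$, where $q_k\sim2/\log k$.

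The largest degrees have been analysed for the two extreme rules.

* For $s=r$, Malyshkin and Paquette [MP2] proved that $D_1(n)=\log_s\log n+O(1)$ with high probability.
* For $s=1$ and $r\ge3$, they proved that there is one persistent hub, of degree $(2b+o(1))n$ [MP1]. Malyshkin [M] then showed that $D_i(n)=n^{G'(b)/2+o(1)}$ in probability for each fixed $i\ge2$.

Krapivsky and Redner [KR] gave non-rigorous derivations of the tails for $s=1$. For $s\ge2$ they predicted a tail $\exp(-\mathrm{const}\cdot s^k)$ and a maximum degree of about $\log_s\log n$.

Later work on choice by fitness or location [FJ, HJY, AJ] ranks vertices by fixed labels, and does not cover this model. I know of no improvement of (H2), and of no earlier determination of the maximum degree for any $1<s<r$.

### New results

Let $\phi$ be the standard normal density and $\overline\Phi$ its upper tail.

**Theorem 1 (threshold).** Put $z=\sqrt{\log(s/\pi)}$ and $w=\overline\Phi(z)/\phi(z)$. As $s\to\infty$,
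$$r(s)=\Big\lceil 2s+\sqrt{2s}\,(z+w)+(z+w)\big(\tfrac z2+w\big)-1+O\big(s^{-1/2}\log^5s\big)\Big\rceil .$$
In particular, $r(s)=2s+\sqrt{2s\log s}+O(\sqrt{s/\log s})$.

When $b>0$, let $a$ be the smallest positive zero of $H$ if $s\ge2$, and let $a=0$ if $s=1$. Put
$$\lambda=\frac{G'(b)}2,\qquad \kappa=\frac b{b-a}.$$
Lemma 5 shows that $a<b$ and $0<\lambda<1$ always hold. Thus no pair $(r,s)$ with $s\ge2$ is critical.

**Theorem 2 (tails).**

1. If $s\ge2$ and $r<r(s)$, there is $\theta=\theta(r,s)>0$ such that
$$q_k=\Big(\tfrac k2\tbinom rs\Big)^{-1/(s-1)}e^{-\theta s^k}\,\big(1+O(1/k)\big).$$
2. If $r\ge r(s)$, put $\gamma=1/\lambda-1$. There is $c>0$ such that $q_k-b\sim ck^{-\gamma}$. The limiting proportion of vertices of degree $k$ is asymptotic to $2\gamma c\,k^{-2-\gamma}$.
3. If $(r,s)=(2,1)$, then $2/q_k=\log k+2\log\log k+C+o(1)$ for a constant $C$.

**Theorem 3 (maximum degree below the threshold).** If $s\ge2$ and $r<r(s)$, then almost surely
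$$D_1(n)=\big\lceil\log_s(\theta^{-1}\log n)+o(1)\big\rceil .$$

**Theorem 4 (the condensate).** Let $r\ge r(s)$. There is an almost surely finite random integer $J\ge1$ with the following properties.

1. Almost surely, the set of the $J$ vertices of highest degree is eventually constant, and $D_i(n)/n\to2b/J$ for every $i\le J$.
2. Almost surely, for every $l\ge1$, $D_{J+l}(n)/n^\lambda$ converges to a finite positive limit.
3. On $\{J<\kappa\}$, almost surely $D_1(n)-D_J(n)=O(\log n)$.
4. If $s=1$ then $J=1$. If $s\ge2$, then for every integer $j\ge1$,
$$\mathbb P(J=j)>0\iff j<\kappa,\ \text{ or }\ j=\kappa\text{ and }\lambda>\tfrac12 .$$

Theorem 3 sharpens [MP2] even when $s=r$, and Theorem 4(2) sharpens [M] even when $s=1$.

**Examples.** For $(r,s)=(10,3)$ we have $G(0.25)\approx0.4744$, $G(0.3)\approx0.6172$ and $G(0.45)\approx0.90044$. By Lemma 5, $0.25<a<0.3$ and $0.45<b<0.5$, so $2<\kappa<3$. The tree therefore has either one hub or two, each with positive probability. In particular, $\lim D_1(n)/n$ is not deterministic.

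If $s\to\infty$ and $r/s\to t>2$, the law of large numbers gives $a\to1/t$ and $b\to1/2$. Hence $\kappa\to t/(t-2)$, so every positive integer is a possible number of hubs for suitable $(r,s)$.

## 2. The zeros of $H$ are simple

Put $K=r\binom{r-1}{s-1}$ and $\mu=(s-1)/(r-1)$. Then
$$G'(x)=Kx^{s-1}(1-x)^{r-s},$$
so $G'$ increases strictly on $[0,\mu]$ and decreases strictly on $[\mu,1]$. Also $x^s\le G(x)\le\binom rsx^s$.

**Lemma 5.** Suppose $b>0$. Then $a<b$, $H>0$ on $(a,b)$, and $H<0$ on $(0,a)\cup(b,1]$. Moreover $H'(a)>0>H'(b)$ and $\mu<b<1/2$.

*Proof.* We have $2b=G(b)<1$. For $s=1$ the rest follows from strict concavity. Let $s\ge2$. Markov's inequality gives $2b=G(b)\le rb/s$, so $r\ge2s$.

Suppose that $\alpha\in(0,1)$ is a multiple zero of $H$. Then it is a multiple zero of $P(x)=G(x)/x-2\in\mathbb Z[x]$. Let $h\in\mathbb Z[x]$ be its primitive minimal polynomial. By Gauss's lemma, $h^2$ divides $P$ in $\mathbb Z[x]$. Since $P(0)=-2$ and $P(1)=-1$, both $h(0)$ and $h(1)$ are $\pm1$. Hence $1/\alpha$ and $1/(1-\alpha)$ are algebraic integers.

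The Sylvester–Schur theorem [E] says that a product of $s$ consecutive integers, all greater than $s$, has a prime factor greater than $s$. So some prime $p>s$ divides some $t\in\{r-s+1,\dots,r\}$, and it divides no other member of this set. Extend the $p$-adic valuation $v$ to $\mathbb Q(\alpha)$. Since $K=r(r-1)\cdots(r-s+1)/(s-1)!$, we have $\nu:=v(K)=v(t)>0$.

By integrality, $v(\alpha)\le0$ and $v(1-\alpha)\le0$. The ultrametric inequality then forces these two valuations to be equal. As $G'(\alpha)=2$ and $p$ is odd, we get $v(\alpha)=-\nu/(r-1)$.

Now write
$$2=\frac{G(\alpha)}\alpha=\sum_{i=s}^rc_i\alpha^{i-1},\qquad c_i=(-1)^{i-s}\frac Ki\binom{r-s}{r-i}\in\mathbb Z .$$
The factors in the numerator of
$$\binom{r-s}{r-t}=\frac{(r-s)(r-s-1)\cdots(t-s+1)}{(r-t)!}$$
lie strictly between $t-p$ and $t$. So $v(c_t)=0$, and the term $i=t$ has valuation $-(t-1)\nu/(r-1)<0$.

Terms with $i<t$ have larger valuation, because $c_i\in\mathbb Z$. Terms with $i>t$ have nonnegative valuation, because $v(c_i)\ge\nu$. So the sum has negative valuation, a contradiction.

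All positive zeros of $H$ in $[0,1]$ are therefore simple. By Rolle's theorem there are at most two, since $H(0)=0$ and $H'$ has at most two zeros. As $H'(0)=-2$ and $H(1)=-1$, there are exactly two, with the stated signs. Finally $H'(b)<H'(a)$ forces $b>\mu$. ∎

## 3. Proof of Theorem 2

**(1)** Let $A=\frac12\binom rs$. By (1) and (H3), $q_k=A(k+1)q_{k-1}^s(1+O(kq_{k-1}))$. Hence
$$y_k:=\log q_k+\frac{\log(Ak)}{s-1}\quad\text{satisfies}\quad y_k=sy_{k-1}+O(1/k).$$
Dividing by $s^k$ and summing gives $y_k=-\theta s^k+O(1/k)$ for some $\theta$. By (H3), $\theta>0$.

**(2)** Put $e_k=G(q_k)-G(b)>0$ and $\rho_k=2(q_k-b)/e_k=1/\lambda+O(e_k)$. Since $G(b)=2b$, equation (1) becomes $(k+\rho_k)e_k=(k+1)e_{k-1}$. Thus
$$\log(e_k/e_{k-1})=-\gamma/k+O(e_k/k+k^{-2}).$$
As $e_k\to0$, this first gives $e_k=k^{-\gamma+o(1)}$. Lemma 5 gives $\gamma>0$, so the error terms are summable and $k^\gamma e_k$ has a positive limit. Hence $q_k-b\sim ck^{-\gamma}$.

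Also $e_{k-1}-e_k=e_k(\rho_k-1)/(k+1)\sim\gamma e_k/k$, so $q_{k-1}-q_k\sim\gamma ck^{-1-\gamma}$. The limiting proportion of vertices of degree $k$ is $2(q_{k-1}-q_k)/k$, and the claim follows.

**(3)** Here (1) reads $(k+1)(G(q_{k-1})-G(q_k))=q_k^2$, so $q_{k-1}/q_k=1+O(1/k)$. For $f(q)=2/q+2\log q$ we get
$$f(q_k)-f(q_{k-1})=\int_{q_k}^{q_{k-1}}\frac{G'(q)}{q^2}\,dq=\frac1k+O(k^{-2}).$$
So $f(q_k)-\log k$ converges. This gives $q_k\sim2/\log k$, and substituting into the term $2\log q_k$ finishes the proof. ∎

## 4. Proof of Theorem 1

Put $N=r-1$, $d=N-2s+2$ and $L=\log s$. All estimates below are uniform for $0\le d\le L\sqrt s$.

We have $\mu=\frac12-\frac d{2N}$. For $u\ge0$ put $x=\mu+u/(2\sqrt N)$ and $g(u)=G'(x)/(2\sqrt N)$, extending $G$ by $1$ for $x>1$. Then
$$NH(x)=d-\sqrt N\,u-N\int_u^\infty g .$$
By Lemma 5, $b>0$ if and only if $H(x)\ge0$ for some $x\ge\mu$. Equivalently,
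$$d\ \ge\ \min_{u\ge0}\Big(\sqrt N\,u+N\int_u^\infty g\Big).\tag{2}$$

Stirling's formula gives $G'(\mu)=r(2\pi N\mu(1-\mu))^{-1/2}(1+O(1/N))$. Hence $g(0)=\phi(0)(1+O(L^2/N))$. For $x<1$,
$$\log\frac{g(u)}{g(0)}=-N\int_\mu^x\frac{t-\mu}{t(1-t)}\,dt .$$
The right side is always at most $-u^2/2$, and it equals $-u^2/2+O(L^4/N)$ for $u\le L$. Therefore, for $0\le u\le L$,
$$\int_u^\infty g=\overline\Phi(u)\big(1+O(L^4/N)\big)+O(N^{-2}).$$

For real $N>2\pi$ define
$$\psi(N)=\min_{u\ge0}\big(\sqrt N\,u+N\overline\Phi(u)\big)=\sqrt N\,(z_N+w_N).$$
Here $z_N=\sqrt{\log(N/2\pi)}$ is the minimiser, and $w_N=\overline\Phi(z_N)/\phi(z_N)$. Testing $u=z_N$ shows that the minimum in (2) is $O(\sqrt{NL})$, so it is attained in $[0,L]$. It therefore equals $\psi(N)+O(L^5/\sqrt s)$.

Differentiation gives
$$\psi'(N)=\frac{z_N/2+w_N}{\sqrt N}=o(1),\qquad\psi''(N)=O(z_NN^{-3/2}).$$
Let $N_*$ solve $N_*=2s-2+\psi(N_*)$. Since $\psi(N_*)\sim\sqrt{2sL}$, this point lies well inside the range considered. By (2) and the monotonicity in (H2),
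$$r(s)=1+\lceil N_*+O(L^5/\sqrt s)\rceil .$$
Finally, Taylor expansion gives
$$N_*=2s-2+\psi(2s)+\psi(2s)\psi'(2s)+O(L^2/\sqrt s).$$
Since $z_{2s}=z$, this is the stated formula. The last assertion follows from $w\sim1/z$. ∎

## 5. Proof of Theorem 3

### A representation of the process

We often omit the time $n$. Write
$$x_i=D_i/2n,\qquad S_j=D_1+\dots+D_j,\qquad X_j=S_j/2n,\qquad X_0=0.$$
A preferential sample is obtained by drawing a uniform point of $[0,1]$ and taking the index $i$ whose interval $(X_{i-1},X_i]$ contains it. The $s$th smallest of $r$ uniform points has distribution function $G$.

So the process can be driven by i.i.d. variables $U_1,U_2,\dots$ with distribution function $G$. If $X_{i-1}(n)<U_n\le X_i(n)$, we add $1$ to $D_i$, append a new entry $1$, and sort. In the tree, the new vertex joins a uniformly chosen vertex of degree $D_i$. Index $i$ is selected with probability
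$$\pi_i=G(X_i)-G(X_{i-1}).$$
In particular, for $k\ge1$,
$$\mathbf 1\{U_n\le Q_n(k-1)\}\le M_{n+1}(k)-M_n(k)\le(k+1)\mathbf 1\{U_n\le Q_n(k-1)\}.\tag{3}$$

### The proof

Let $T_k$ be the first time at which some degree exceeds $k$. Since $D_1(n)=k$ exactly when $T_{k-1}\le n<T_k$, it suffices to prove that
$$s^{-k}\log T_k\to\theta\quad\text{almost surely.}\tag{4}$$
We use a layered induction, as in [ABKU, MP2].

Fix a large $k_0$. Set $u_{k_0}=2q_{k_0}$ and $\ell_{k_0}=q_{k_0}/2$. For $k>k_0$ set
$$u_k=2\tbinom rs(k+1)u_{k-1}^s,\qquad \ell_k=\ell_{k-1}^s/8 .$$
Taking logarithms shows that the limits
$$\theta^-=\lim_k\,(-s^{-k}\log u_k),\qquad\theta^+=\lim_k\,(-s^{-k}\log\ell_k)$$
exist. By Theorem 2(1), both tend to $\theta$ as $k_0\to\infty$. For large $k_0$ we have $u_k\le\exp(-\theta s^k/2)$ for all $k\ge k_0$.

Let $N_n(x)=\#\{m<n:U_m\le x\}$. Both $\exp(N_n(x)-2nG(x))$ and $\exp(nG(x)/2-N_n(x))$ are supermartingales. By the maximal inequality and a union bound, there is almost surely a finite $B>0$ such that
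$$\tfrac12nG(x)-B-k\le N_n(x)\le2nG(x)+B+k\tag{5}$$
for all $n$, all $k>k_0$, and $x\in\{u_{k-1},\ell_{k-1}\}$.

**Upper bound on $T_k$.** By (H1) there is a finite $n_{k_0}$ with $Q_n(k_0)\ge\ell_{k_0}$ for all $n\ge n_{k_0}$. Put $n_k=8n_{k-1}+\lceil(B+k)/\ell_k\rceil$. We claim that $Q_n(k)\ge\ell_k$ for all $n\ge n_k$. Indeed, by induction, (3) and (5),
$$M_n(k)\ge N_n(\ell_{k-1})-N_{n_{k-1}}(\ell_{k-1})\ge8\ell_k\big(\tfrac n2-2n_{k-1}\big)-2(B+k)\ge2\ell_kn .$$
Also $\ell_kn_k\le\ell_{k-1}n_{k-1}+B+k+1$. Hence $T_k\le n_k=O(k^2/\ell_k)$, and $\limsup s^{-k}\log T_k\le\theta^+$.

**Lower bound on $T_k$.** We claim that there are random constants $B_k=O(2^k)$ with
$$M_n(k)\le\max(2u_kn,B_k)\qquad(n\ge1,\ k\ge k_0).\tag{6}$$
For $k=k_0$ a finite $B_{k_0}$ exists by (H1). Assume (6) for $k-1$. At any time $m$ with $M_m(k)>B_{k-1}$ we also have $M_m(k-1)>B_{k-1}$, and so $Q_m(k-1)\le u_{k-1}$. By (3) and (5),
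$$M_n(k)\le B_{k-1}+(k+1)\big(1+N_n(u_{k-1})\big)\le u_kn+B_{k-1}+(k+1)(B+k+1).$$
So (6) holds with $B_k=2B_{k-1}+2(k+1)(B+k+1)$, and this sequence is $O(2^k)$.

Since $s\ge2$, Borel–Cantelli gives $U_m>m^{-2/3}$ for all large $m$. Let $k$ be large and put $m=T_k-1\ge k$. Let $i_*$ be the least $i\ge k_0$ with $u_i\le1/m$, and put $i=\min(k-1,i_*)$. By (3) and (6),
$$m^{-2/3}<U_m\le Q_m(k-1)\le Q_m(i)\le\max(u_i,B_i/2m).$$
As $i_*=O(\log\log m)$, we have $B_i/2m<m^{-2/3}$. Thus $m^{-2/3}<U_m\le u_i$. This excludes $i=i_*$, so $U_m\le u_{k-1}$.

The probability that $U_{m'}\le u_{k-1}$ for some $m'\le k^{-2}u_{k-1}^{-s}$ is at most $\binom rsk^{-2}$. So almost surely $T_k>k^{-2}u_{k-1}^{-s}$ for all large $k$, and $\liminf s^{-k}\log T_k\ge\theta^-$. Letting $k_0\to\infty$ proves (4). ∎

## 6. Proof of Theorem 4

We use the representation of Section 5. Write $\Delta$ for the increment from time $n$ to $n+1$. Write $\mathbb E_n$ and $\mathbb P_n$ for conditioning on the process up to time $n$.

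### Tools

We use two published results, in the following forms.

**Robbins–Siegmund [RS].** Let $W_n,\alpha_n,\beta_n\ge0$ be adapted. Then $W_n$ converges to a finite limit almost surely on the event that $\sum(\alpha_n+\beta_n)<\infty$ and $\mathbb E_nW_{n+1}\le(1+\alpha_n)W_n+\beta_n$ for all large $n$.

**Pemantle [P1, Theorem 1].** Suppose $\Delta y_n=(H(y_n)+\xi_n)/(2n+2)$, where $H$ is smooth and $H(a)=0<H'(a)$. Suppose the $\xi_n$ are bounded, $\mathbb E_n\xi_n=0$, and $\mathbb E_n\xi_n^+$ is bounded away from zero when $y_n$ is near $a$. Then $\mathbb P(y_n\to a)=0$.

We also need a standard deterministic fact from stochastic approximation (compare [P2]).

**Lemma 6.** Suppose $\Delta y_n\to0$ and $\Delta y_n\ge f_n/n+\varepsilon_n$, where $\sum\varepsilon_n$ converges. Let $c<d$, and suppose $f_n\ge\delta>0$ for all large $n$ with $y_n\in[c,d]$. Then $\limsup y_n\le c$ or $\liminf y_n\ge d$.

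*Proof.* The steps and the tails of $\sum\varepsilon_n$ tend to zero. So each nondegenerate subinterval of $[c,d]$ is crossed downwards only finitely often. If $\limsup y_n>c$ and $\liminf y_n<d$, it follows that $y_n$ converges to a point of $(c,d)$. This contradicts $\sum\delta/n=\infty$. ∎

Call time $n$ *$j$-separated* if $D_j>D_{j+1}$. At such a time, the first $j$ entries and the remaining entries can be updated and sorted separately. The key observation is that
$$\Delta S_j\ge\mathbf 1\{U_n\le X_j\},\quad\text{with equality at $j$-separated times.}\tag{7}$$
Consequently
$$\Delta X_j\ge\frac{H(X_j)+\xi_n}{2n+2},\qquad \xi_n=\mathbf 1\{U_n\le X_j\}-G(X_j),\tag{8}$$
again with equality at $j$-separated times. The martingale $\sum_m\xi_m/(2m+2)$ converges, and its total variance after time $n$ is at most $1/(16n)$.

Let $a\le c<d\le b$ and $n+1\ge2/(d-c)$. As $H\ge0$ on $[c,d]$, a passage of $X_j$ from at least $d$ to below $c$ after time $n$ forces this martingale to fall by at least $(d-c)/2$. Kolmogorov's inequality gives
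$$\mathbb P_n\Big(\inf_{m\ge n}X_j(m)<c\Big)\le\frac1{n(d-c)^2}\qquad\text{on }\{X_j(n)\ge d\}.\tag{9}$$

### Step 1. Finitely many vertices carry the condensate

For all $j$ and $k$ we have $S_j\le jk+M_n(k)$. So (H1) gives $\limsup_nX_j\le b$. Apply Lemma 6 and (8) on compact subintervals of $(a,b)$. Almost surely, for each $j$,
$$\text{either}\quad X_j\to b\quad\text{or}\quad\limsup_nX_j\le a.\tag{10}$$

At time $j-1$ the tree has $j$ vertices, so $X_j(j-1)=1$. Applying (9) with fixed $a<c<d<b$ gives $\mathbb P(X_j\to b)=1-O(1/j)$. Hence
$$J=\min\{j:X_j\to b\}$$
is almost surely finite.

We have $X_j\to b$ for all $j\ge J$, so $x_i\to0$ for all $i>J$. By (10), $\liminf x_J\ge b-a$. Thus $D_J-D_{J+1}\to\infty$, and the set of the top $J$ vertices is eventually constant. Also $J(b-a)\le b$, that is, $J\le\kappa$. For $s=1$ this gives $J=1$.

### Step 2. The hubs have asymptotically equal degrees

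Fix $j$ and define $R\ge0$ by
$$R^2=\sum_{i\le j}(D_i-S_j/j)^2 .$$
At a $j$-separated time, selecting an index $i\le j$ changes $R^2$ by $2(D_i-S_j/j)+1-1/j$. Selecting any other index leaves it unchanged. Summation by parts gives
$$\mathbb E_n\Delta(R^2)=2\sum_{i<j}(D_i-D_{i+1})\Big[G(X_i)-\frac ijG(X_j)\Big]+\eta_n,\qquad0\le\eta_n\le1.\tag{11}$$
In the same way, $R^2=2n\sum_{i<j}(D_i-D_{i+1})(X_i-\frac ijX_j)$.

Put $x=(x_1,\dots,x_j)$ and $V=R^2/(2n)^2$, which is a continuous function of $x$. At $j$-separated times,
$$\mathbb E_n\Delta V=\frac{F(x)}n+O(n^{-2}),\qquad F(x)=\sum_{i<j}(x_i-x_{i+1})\Big[H(X_i)-\frac ijH(X_j)\Big].$$
Since $\Delta V=O(1/n)$, the martingale part of $V$ converges.

Work on $\{J=j\}$ with $j\ge2$. All limit points of $x(n)$ lie in the compact set
$$\Gamma=\{x_1\ge\dots\ge x_j\ge0,\ X_j=b,\ X_{j-1}\le a\}.$$
On $\Gamma$ we have $0<X_1<\dots<X_{j-1}\le a$. By Lemma 5, $F\le0$ on $\Gamma$, with equality only at
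$$E_0=\Big(\frac bj,\dots,\frac bj\Big)\quad\text{and}\quad E_1=\Big(\frac a{j-1},\dots,\frac a{j-1},\,b-a\Big).$$

Take a closed interval containing neither $V(E_0)$ nor $V(E_1)$. By compactness, $F(x(n))$ is bounded above by a negative constant at all large times when $V$ lies in that interval. Lemma 6, applied to $-V$, therefore shows that $V$ converges.

It follows that $\sum F(x(n))/n$ converges. Since $F(x(n))$ changes by $O(1/n)$ per step, this forces $F(x(n))\to0$. As the steps of $x(n)$ tend to zero, $x(n)$ converges to $E_0$ or to $E_1$.

Suppose $x(n)\to E_1\ne E_0$. Then $X_{j-1}\to a$, and all large times are $(j-1)$-separated. So, from some time $m$ onwards, $S_{j-1}$ coincides with the urn
$$\tilde S_m=S_{j-1}(m),\qquad\tilde S_{n+1}=\tilde S_n+\mathbf 1\{U_n\le\tilde S_n/2n\}.$$
For each fixed $m$, Pemantle's theorem and Lemma 5 give $\mathbb P(\tilde S_n/2n\to a)=0$. Hence $x(n)\to E_0$ almost surely on $\{J=j\}$. This proves part 1.

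### Step 3. The remaining degrees

Work on $\{J=j\}$. At $j$-separated times, (8) gives
$$\mathbb E_n\Delta\big((X_j-b)^2\big)\le\frac{(X_j-b)H(X_j)}{n+1}+n^{-2}.\tag{12}$$
Since $H'(b)<0$, Robbins–Siegmund applies to $n^{2\delta}(X_j-b)^2$ for some small $\delta>0$. Thus
$$X_j-b=O(n^{-\delta}).\tag{13}$$
Eventually $X_j>\mu$. Since $G'$ decreases on $[\mu,1]$, we then have
$$G'(X_i)\frac{D_i}{2n}\le\pi_i\le G'(X_j)\frac{D_i}{2n}\qquad(i>j).\tag{14}$$

Choose an integer $k>1/\lambda$ and put $W_n=\sum_{i>j}D_i(D_i+1)\cdots(D_i+k-1)$. For large $n$, (14) gives
$$\mathbb E_nW_{n+1}\le\Big(1+\frac{kG'(X_j)}{2n}\Big)W_n+k!\,.$$
By (13) and Robbins–Siegmund, $n^{-k\lambda}W_n$ converges. So $D_{j+1}=O(n^\lambda)$. In particular, $\sum_n|X_{j+l}-b|/n<\infty$ for every fixed $l$.

Next we use reciprocal degrees, a device also used in [M]. Eventually $D_{j+l}\ge2$, because $q_1>q_2$. From then on put $W_n'=\sum_{i=j+1}^{j+l}(D_i-1)^{-1}$, and put $W'_n=0$ before. Sorting cannot increase this sum, so for large $n$, (14) gives
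$$\mathbb E_nW'_{n+1}\le\Big(1-\frac{G'(X_{j+l})}{2n}\Big)W'_n .$$
By Robbins–Siegmund, $n^\lambda W'_n$ converges to a finite limit. Taking differences in $l$, so does $n^\lambda/(D_{j+l}-1)$. This limit is positive because $D_{j+l}=O(n^\lambda)$. This proves part 2.

### Step 4. The hubs stay within $O(\log n)$ of each other

Work on $\{J=j\}$ with $2\le j<\kappa$. The inequality $j<\kappa$ says that $(j-1)b/j<a$. So the $i$th bracket in (11) tends to $H(ib/j)<0$.

Since $R\le\sqrt j\,(D_1-D_j)$, we get $\mathbb E_n\Delta(R^2)\le1-cR$ for large $n$, with a constant $c>0$. Also $\Delta R\le\Delta(R^2)/(2R)$ when $R>0$. Hence there are constants $\delta,R_0>0$ such that $\mathbb E_n\Delta R\le-\delta$ whenever $n$ is large and $R\ge R_0$.

We have $|\Delta R|\le1$ for $n\ge j$. Let $\Lambda_n$ be the martingale part of $R$. By Azuma's inequality,
$$\mathbb P\big(\Lambda_n-\Lambda_m>\delta(n-m)+6\delta^{-1}\log n\big)\le n^{-3}\qquad(j\le m<n).$$
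So almost surely none of these events occurs for large $n$.

Take $m$ to be the step after the last time before $n$ at which $R<R_0$, or the time from which the drift bound holds if that is later. We obtain $R(n)=O(\log n)$. As $D_1-D_j\le2R$, part 3 follows.

### Step 5. Every listed value of $J$ occurs

Let $s\ge2$. Suppose either that $j<\kappa$ (case A), or that $j=\kappa$ and $\lambda>1/2$ (case B). In case B we have $j\ge2$ and $a=(j-1)b/j$. Put
$$Y=2bn-S_j,\qquad Z=\sum_{i>j}x_i^2 .$$
Fix a small $\varepsilon>0$. Call time $n$ *good* if
$$|X_j-b|\le\varepsilon,\qquad Z\le\varepsilon^2,\qquad R\le\begin{cases}\varepsilon n&\text{in case A},\\ \varepsilon Y&\text{in case B}.\end{cases}$$
At a good time, $x_i=b/j+O(\varepsilon)$ for $i\le j$, and $x_{j+1}\le\varepsilon$. So good times are $j$-separated.

*At a good time, every bracket in (11) is nonpositive.* If $ib/j<a$, this follows by continuity from $H(ib/j)<0$. The only other possibility is $i=j-1$ in case B, where $Y\ge0$. Put $\tau=(j-1)/j$. Since $D_j\ge S_j/j-R$,
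$$X_{j-1}\le a-(\tau-\varepsilon)\frac Y{2n}\le a .$$
Therefore
$$G(X_{j-1})\le2X_{j-1}\le2a-(\tau-\varepsilon)\frac Yn,\qquad \tau G(X_j)\ge2a-\tau\,\frac{G'(b-\varepsilon)}2\cdot\frac Yn .$$
As $G'(b)/2<1$, the bracket is nonpositive for small $\varepsilon$.

At good times we therefore have
$$\mathbb E_n\Delta(R^2)\le1,\qquad\mathbb E_n\Delta\big((X_j-b)^2\big)\le n^{-2},\qquad\mathbb E_n\Delta Z\le n^{-2}.\tag{15}$$
The second bound follows from (12). For the third, (14) gives $\pi_i\le D_i/n$ for $i>j$. So the expected increase of $\sum_{i>j}D_i^2$ is at most $\frac2n\sum_{i>j}D_i^2+2$.

Take $n_0$ large. Since $2b<1$, there is a tree with $n_0$ edges in which $j$ vertices have degree $\lfloor(2bn_0-n_0^{3/4})/j\rfloor$ and all others have degree at most $2$. Every tree arises with positive probability, because all $r$ samples may coincide. Condition on this tree at time $n_0$. At that time,
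$$R=0,\qquad Y=Y_0:=n_0^{3/4}+O(1),\qquad Z=O(1/n_0).$$

Let $\sigma$ be the first time after $n_0$ that is not good. Suppose $W\ge0$ satisfies $\mathbb E_n\Delta W\le w_n$ for $n_0\le n<\sigma$, with deterministic $w_n\ge0$. The supermartingale maximal inequality gives
$$\mathbb P\Big(\sup_{n_0\le n\le\sigma}W_n>t\Big)\le\frac1t\Big(W_{n_0}+\sum_{n\ge n_0}w_n\Big).\tag{16}$$
Apply this to $(X_j-b)^2$ and to $Z$. The probability that $\sigma<\infty$ and one of the first two conditions fails at $\sigma$ is $o(1)$ as $n_0\to\infty$. In case A, applying (16) to $R^2/n^2$ gives the same for the third condition.

In case B, put $\Pi_n=\prod_{m=n_0}^{n-1}(1+\lambda/m)\ge(n/n_0)^\lambda$. Since $\lambda>1/2$, we have $\sum_{n\ge n_0}\Pi_n^{-2}=O(n_0)$. At good times, concavity gives
$$\mathbb E_n\Delta Y=G(b)-G(X_j)\ge\lambda Y/n .$$
So $Y/\Pi_n$, stopped at $\sigma$, is a submartingale whose martingale part has total variance $O(n_0)$. Apply Kolmogorov's inequality to that martingale, and apply (16) to $R^2/\Pi_n^2$. With probability $1-O(n_0^{-1/2})$,
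$$Y/\Pi_n\ge Y_0/2\quad\text{and}\quad R/\Pi_n\le\varepsilon Y_0/2\qquad\text{for all }n_0\le n\le\sigma .$$
On this event the third condition does not fail at $\sigma$.

In both cases $\mathbb P(\sigma=\infty)>0$ for large $n_0$. On $\{\sigma=\infty\}$ we always have $X_j\ge b-\varepsilon>a$, so $J\le j$ by (10). Also $x_j$ stays bounded away from zero, so $J\ge j$. Hence $\mathbb P(J=j)>0$.

### Step 6. The remaining boundary case

It remains to show that $\mathbb P(J=j)=0$ when $s\ge2$, $j=\kappa$ and $\lambda\le1/2$. Keep $Y=2bn-S_j$, and now define
$$\lambda_n=\frac{G(b)-G(X_j)}{2(b-X_j)},\qquad\Pi_n=\prod_{m<n}\Big(1+\frac{\lambda_m}m\Big)\ge1,$$
with $\lambda_n=\lambda$ if $X_j=b$. At $j$-separated times, $\Delta(Y/\Pi_n)=-\xi_n/\Pi_{n+1}$.

On $\{J=j\}$, (13) gives $\Pi_n\asymp n^\lambda$. So the conditional variances of the martingale $\sum\xi_n/\Pi_{n+1}$ have infinite sum. A martingale with bounded increments is almost surely unbounded in both directions on such an event. Hence $Y<0$ infinitely often. At these times $X_{j-1}\ge\frac{j-1}jX_j>a$.

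We claim that there is $c>0$ such that, for all large $n$,
$$\mathbb P_n(X_{j-1}\to b)\ge c\qquad\text{on }\{X_{j-1}(n)\ge a\}.\tag{17}$$
Let $C_m$ count the $t\in[n,m)$ with $U_t\le a-1/(2\sqrt n)$. These events are independent, each with probability $2a-O(n^{-1/2})$, and $0<2a<1$. By Donsker's theorem, with probability bounded away from zero,
$$C_m\ge2a(m-n)-\sqrt n\quad(n\le m\le2n)\qquad\text{and}\qquad C_{2n}\ge2an+12\sqrt n .$$
On this event, (7) and induction give $S_{j-1}(m)\ge2an+C_m$ for $n\le m\le2n$. So $X_{j-1}(2n)\ge a+3/\sqrt n$.

By (9), with conditional probability at least $7/8$, $X_{j-1}$ then stays at least $a+1/\sqrt n$ forever. In that case it converges to $b$, by (10). This proves (17).

By Lévy's zero–one law, $X_{j-1}\to b$ almost surely on the event that $X_{j-1}\ge a$ infinitely often. On $\{J=j\}$ this contradicts the minimality of $J$. So $\mathbb P(J=j)=0$. Together with Steps 1 and 5, this proves part 4. ∎
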